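\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\ZC}{\mathcal Z_{\mathcal C_{d+1}}}
\newcommand{\ZG}{\mathcal Z_{\mathcal G_{d+1}}}

\title[Antiferromagnetic Lee--Yang zeros on the unit circle]{Antiferromagnetic Lee--Yang zeros on the unit circle: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bencs, Buys, Guerini and Peters on the zeros of the antiferromagnetic Ising partition function on the unit circle. The proof works with angles on the real line, and rests on the contraction principle, the identity theorem and the intermediate value theorem. It also gives more: the zeros of bounded degree trees are dense in the whole arc on which the zeros of Cayley trees are nowhere dense, and not only in a sub-arc. This determines the closure of the zeros of bounded degree graphs on the unit circle.
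\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lee and Yang \cite{LY52}, phase transitions have been studied through the complex zeros of partition functions. The same zeros matter in computer science, because for graphs of bounded degree suitable zero-free regions lead to efficient approximation algorithms \cite{Ba16,PaR17}. In several models the Cayley trees already determine a maximal zero-free region. Bencs, Buys, Guerini and Peters \cite{BBGP} showed that the antiferromagnetic Ising model behaves differently: on part of the unit circle the zeros of Cayley trees leave gaps that other graphs fill. Our aim is to prove their theorem by elementary means.

For a finite simple graph $G=(V,E)$, the \emph{Ising partition function} is
\[
Z_G(\lambda)=\sum_{U\subseteq V}\lambda^{|U|}\,b^{|\delta(U)|},
\]
where $\delta(U)$ is the set of edges between $U$ and $V\setminus U$. Throughout we fix an integer $d\ge2$ and a real number $b>1$; this is the \emph{antiferromagnetic} case. Let $\mathcal G_{d+1}$ be the class of graphs with all degrees at most $d+1$. Let $\mathcal C_{d+1}=\{T_0,T_1,\dots\}$ be the class of rooted Cayley trees: $T_0$ is a single vertex, and the root of $T_{n+1}$ is joined to the roots of $d$ copies of $T_n$. The sets of all complex zeros of $Z_G$, for $G$ in these classes, are denoted by $\ZG$ and $\ZC$. They are invariant under complex conjugation. Arcs of the unit circle $\Sone$, such as $\Arc[\mu,\nu]$, run counterclockwise from $\mu$ to $\nu$.

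The zeros of Cayley trees are governed by the rational map
\[
f_\lambda(z)=\lambda\,\gamma(z)^d,\qquad \gamma(z)=\frac{z+b}{bz+1};
\]
see \cite{MHZ75,CHJR19,PR20}. For $b<\frac{d+1}{d-1}$ two parameters stand out. The first is $\lambda_0=e^{i\theta_0}$, where $\theta_0$ is the least positive angle with $f_{\lambda_0}(\lambda_0)=1$. The second is the unique $\lambda_1$ in the upper half of $\Sone$ for which $f_{\lambda_1}$ has a parabolic fixed point. Peters and Regts found the following zero-free sector.

\begin{theorem}[{\cite[Theorem B]{PR20}}]\label{thm:PR}
Let $1<b<\frac{d+1}{d-1}$. Then $r\lambda\notin\ZG$ for all $r\ge0$ and all $\lambda\in\Arc(\overline{\lambda_0},\lambda_0)$.
\end{theorem}

We prove the following description of the rest of the circle.

\begin{theorem}\label{thm:main}
For $b\ge\frac{d+1}{d-1}$, both $\ZC\cap\Sone$ and $\ZG\cap\Sone$ are dense in $\Sone$. For $1<b<\frac{d+1}{d-1}$ the following hold.
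\begin{enumerate}
\item {\bf Cayley trees, density.} The closure of $\ZC\cap\Sone$ contains $\Arc[\lambda_1,\overline{\lambda_1}]$ and the points $\lambda_0,\overline{\lambda_0}$.
\item {\bf Cayley trees, nowhere density.} The set $\overline{\ZC}\cap\Arc[\lambda_0,\lambda_1]$ is nowhere dense in $\Arc[\lambda_0,\lambda_1]$.
\item {\bf Bounded degree graphs, density.} For every $\lambda_3\in\Arc(\lambda_0,\lambda_1]$,
\[
\overline{\ZG\cap\Arc[\lambda_0,\lambda_3]}=\Arc[\lambda_0,\lambda_3].
\]
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{BBGP}, except that case (3) is proved there for \emph{some} $\lambda_3\in\Arc(\lambda_0,\lambda_1)$. Cases (1) and (3), together with complex conjugation and Theorem~\ref{thm:PR}, immediately give the following. Theorem~\ref{thm:PR} is not used anywhere else.

\begin{corollary}
If $1<b<\frac{d+1}{d-1}$, then
\[
\overline{\ZG\cap\Sone}=\overline{\ZG}\cap\Sone=\Arc[\lambda_0,\overline{\lambda_0}].
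\]
\end{corollary}

The second equality was suggested in \cite{BBGP} on the basis of computer evidence. We are not aware of an earlier proof.

\begin{remark}
In \cite{BBGP} the zeros near $\lambda_0$ are obtained from spherically symmetric trees. Our trees need not be spherically symmetric, and we do not recover that refinement of the theorem.
\end{remark}

The proof in \cite{BBGP} uses holomorphic motions of Julia sets, the classification of Fatou components and hyperbolic rational semigroups. We keep two of its ideas. An orbit that follows the motion of the Julia set is continued analytically to $\lambda=1$ or $\lambda=-1$, where a contradiction appears; and degrees are chosen step by step so that an orbit avoids the attracting arc. Angle coordinates were used for the ferromagnetic model in \cite{CHJR19}, and subtrees are attached to modify the external field in, for example, \cite{BGPR}.

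The simplification comes from two explicit estimates. Beyond $\lambda_1$, the second iterate of $f_\lambda$ expands arc length at every point of the circle (Lemma~\ref{lem:second}). Before $\lambda_1$, we give each vertex with $k<d$ children a further $d-k$ deep Cayley subtrees. In the limit the resulting $d$ maps share a fixed point, and a single cotangent coordinate makes all of them expanding (Lemma~\ref{lem:branches}). Cases (2) and (3) then follow from the same proposition.

Section~2 contains the continuation lemma, and Section~3 the basic facts about the dynamics on the circle. In Section~4 we treat $b\ge\frac{d+1}{d-1}$ and case (1). Cases (2) and (3) are proved in Sections~5 and~6. We first translate the problem into the language of angles.

\subsection{Angles arising from trees}

For a rooted tree $T$ write $Z_T=Z_T^{in}+Z_T^{out}$, according to whether or not $U$ contains the root. If $S_1,\dots,S_k$ are the subtrees at the children of the root, then
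\[
Z_T^{in}=\lambda\prod_{j=1}^k\bigl(Z_{S_j}^{in}+bZ_{S_j}^{out}\bigr),\qquad
Z_T^{out}=\prod_{j=1}^k\bigl(bZ_{S_j}^{in}+Z_{S_j}^{out}\bigr).
\]
For $|\lambda|=1$, induction gives $|Z_T^{in}|=|Z_T^{out}|\ne0$. For a Cayley tree and any $\lambda\ne0$, induction shows that $Z_T^{in}$ and $Z_T^{out}$ do not both vanish, since $b^2\ne1$. In both situations the ratio $R_T=Z_T^{in}/Z_T^{out}$ is defined in the Riemann sphere, and
\[
R_T=\lambda\prod_{j=1}^k\gamma(R_{S_j}),\qquad\quad Z_T=0\iff R_T=-1 .
\]
In particular $R_{T_n}(\lambda)=f_\lambda^n(\lambda)$.

Let $h\colon\R\to\R$ be the continuous function with $\gamma(e^{ix})=e^{-ih(x)}$ and $h(0)=0$. With $\alpha=\frac{b^2+1}{b^2-1}$ and $\beta=\frac{2b}{b^2-1}$ we have $\alpha^2-\beta^2=1$ and
\[
e^{ih(x)}=\frac{\beta+\alpha\cos x+i\sin x}{\alpha+\beta\cos x}.
\]
It follows that
\begin{equation}\label{eq:h}
h'(x)=\frac1{\alpha+\beta\cos x}=\alpha-\beta\cos h(x),\qquad \sin h(x)=h'(x)\sin x .
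\end{equation}
Thus $h$ is an odd analytic diffeomorphism, with $h(x+2\pi)=h(x)+2\pi$ and $h(m\pi)=m\pi$ for $m\in\Z$. On $[0,\pi]$ the derivative $h'$ increases strictly from $\frac{b-1}{b+1}$ to $\frac{b+1}{b-1}$, so $0<h(x)<x$ on $(0,\pi)$. The identity $(\gamma(z)-\gamma(w))^2=\gamma'(z)\gamma'(w)(z-w)^2$, valid for every M\"obius map, gives
\begin{equation}\label{eq:chord}
\sin^2\frac{h(x)-h(y)}2=h'(x)h'(y)\sin^2\frac{x-y}2 .
\end{equation}

\begin{definition}
An \emph{angle function} on an interval $J$ is a continuous function $y\colon J\to\R$ such that $e^{iy(\theta)}=R_T(e^{i\theta})$ on $J$, for some rooted tree $T$ in which each vertex has at most $d$ children.
\end{definition}

Such a tree belongs to $\mathcal G_{d+1}$, and $Z_T(e^{i\theta})=0$ exactly when $y(\theta)\in\pi+2\pi\Z$. Angle functions are preserved by the operations
\begin{equation}\label{eq:ops}
y\mapsto y+2\pi m\quad(m\in\Z),\qquad (y_1,\dots,y_d)\mapsto\theta-h(y_1)-\dots-h(y_d).
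\end{equation}
For $\lambda=e^{i\theta}$ the map $f_\lambda$ lifts to the decreasing diffeomorphism
\[
F_\theta(x)=\theta-d\,h(x),
\]
and $x_n(\theta):=F_\theta^n(\theta)$ is an angle function of $T_n$.

\section{Analytic continuation of bounded orbits}

The following standard lemma is an elementary case of the analytic motion of expanding sets; compare \cite{MSS}. It is the only form of stability that we need.

\begin{lemma}\label{lem:cont}
Let $P$ be an open interval. Let $\psi_0,\psi_1,\ldots\colon P\times\R\to\R$ be taken from a finite set of real-analytic maps, and suppose that $\sup_u|\partial_u\psi_n(\theta,u)|<1$ for all $n$ and all $\theta\in P$. Then for each $\theta\in P$ there is a unique bounded real sequence $(\xi_n(\theta))_{n\ge0}$ with
\[
\xi_n(\theta)=\psi_n\bigl(\theta,\xi_{n+1}(\theta)\bigr)\qquad\text{for all }n.
\]
Every $\xi_n$ is real-analytic on $P$, and the sequence $(\xi_n'(\theta))_{n\ge0}$ is bounded for each $\theta\in P$.
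\end{lemma}

\begin{proof}
For fixed $\theta$, the map $\Psi\colon(u_n)\mapsto(\psi_n(\theta,u_{n+1}))$ is a contraction of $\ell^\infty$. This gives existence and uniqueness.

Fix $\tau\in P$, put $a_n=\xi_n(\tau)$, and let $K$ be a compact interval containing all $a_n$. The finitely many maps $\psi_n$ extend holomorphically to a neighborhood of $\{\tau\}\times K$ in $\mathbb C^2$. By compactness we can choose $q<1$ and $r>0$, and then a small open disk $D$ centered at $\tau$, such that
\[
|\partial_u\psi_n(\theta,u)|\le q,\qquad|\psi_n(\theta,a_{n+1})-a_n|\le(1-q)r
\]
for all $n$, all $\theta\in D$ and all complex $u$ with $|u-a_{n+1}|\le r$. Consider the sequences $(u_n)$ of holomorphic functions on $D$ that are real on $D\cap\R$ and satisfy $|u_n-a_n|\le r$. They form a complete metric space in the supremum distance, and $\Psi$ is a contraction of this space into itself. By uniqueness, its fixed point agrees with $(\xi_n)$ on $D\cap\R$. Hence each $\xi_n$ is analytic at $\tau$, and Cauchy's estimate bounds $|\xi_n'(\tau)|$ independently of $n$.
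\end{proof}

\section{Dynamics of the lifted map $F_\theta$}

The map $F_\theta$ has a unique fixed point $p=p(\theta)$, given by $p+dh(p)=\theta$. It is an odd, increasing, analytic function of $\theta$.

If $b\ge\frac{d+1}{d-1}$, that is, if $dh'(0)\ge1$, we put $\theta_1=0$. Otherwise we define $c\in(0,\pi)$ and $\theta_1>0$ by
\[
dh'(c)=1,\qquad \theta_1=c+dh(c).
\]
Then $\theta_1<\pi$. Indeed, for $p=p(\pi)\in(0,\pi)$ we have by \eqref{eq:h}
\[
\sin p=\sin\bigl(dh(p)\bigr)<d\sin h(p)=dh'(p)\sin p,
\]
so $p(\pi)>c=p(\theta_1)$. Moreover $\lambda_1=e^{i\theta_1}$. To see this, note that for $\lambda=e^{i\theta}$ the map $f_\lambda$ exchanges the two sides of $\Sone$, so every fixed point has the form $e^{ix}$, with multiplier $-dh'(x)$. Such a point is parabolic exactly when $x\equiv\pm c$, and then $\theta\equiv\pm\theta_1$ modulo $2\pi$.

\begin{lemma}\label{lem:second}
If $\theta_1<\theta<2\pi-\theta_1$, then $(F_\theta^2)'(x)>1$ for all $x\in\R$.
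\end{lemma}

\begin{proof}
We have $(F_\theta^2)'(x)=d^2h'(x)h'(F_\theta(x))$. If $dh'(0)\ge1$ this is at least $1$. Equality would force $x$ and $F_\theta(x)$, and hence $\theta$, to lie in $2\pi\Z$.

Now let $dh'(0)<1$. Choose $s,y\in[-\pi,\pi]$ with $s\equiv h(x)$ and $y\equiv F_\theta(x)$ modulo $2\pi$. Then $ds+y\equiv\theta$, so $d|s|+|y|>\theta_1$. By \eqref{eq:h},
\[
d^2h'(x)-\frac1{h'(F_\theta(x))}=(d^2-1)\alpha-\beta\,Q(s,y),\qquad Q(s,y):=d^2\cos s+\cos y .
\]
For $\theta=\theta_1$ and $x=c$ the left side vanishes. It therefore suffices to show that $Q(s,y)<Q(h(c),c)$.

Scaling $(|s|,|y|)$ towards the origin strictly increases $Q$, and brings us to a point $(\sigma,\theta_1-d\sigma)$ with $0\le\sigma\le\theta_1/d$. On this interval the function $g(\sigma)=Q(\sigma,\theta_1-d\sigma)$ satisfies
\[
g''(\sigma)=-d^2\bigl(\cos\sigma+\cos(\theta_1-d\sigma)\bigr)<0,
\]
because the two angles are nonnegative and their sum is at most $\theta_1<\pi$. Also $g'(h(c))=d\,(\sin c-d\sin h(c))=0$ by \eqref{eq:h}. So the maximum of $g$ is $g(h(c))=Q(h(c),c)$.
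\end{proof}

For the rest of this section assume that $b<\frac{d+1}{d-1}$.

\begin{lemma}\label{lem:theta0}
We have $dh(\theta_0)=\theta_0$, and $dh(\theta)>\theta$ for $\theta_0<\theta<\pi$. Furthermore $0<\theta_0<\theta_1$.
\end{lemma}

\begin{proof}
The function $F_\theta(\theta)=\theta-dh(\theta)$ is strictly concave on $[0,\pi]$. It vanishes at $0$ with positive slope, and it is negative at $\pi$. So it has exactly one zero in $(0,\pi)$, is negative after this zero, and takes values in $(0,\pi)$ before it. This zero is therefore $\theta_0$.

Letting $\theta$ decrease to $\theta_1$ in Lemma~\ref{lem:second}, we see that $F_{\theta_1}^2(x)-x$ is nondecreasing in $x$. It is analytic, and it is not constant because $F_\theta^2(x+2\pi)=F_\theta^2(x)+2\pi d^2$. Hence it is strictly increasing. As it vanishes at $c>0$, its value $\theta_1-dh(\theta_1)$ at $0$ is negative. Thus $\theta_1>\theta_0$.
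\end{proof}

\begin{lemma}\label{lem:escape}
Let $\theta_0<\theta<\pi$ and $x\in\R\setminus(0,\theta)$. Then $F_\theta(x)\notin(0,\theta)$, and $|F_\theta^l(x)|>\pi$ for some $l\ge0$.
\end{lemma}

\begin{proof}
Put $\eta=dh(\theta)-\theta>0$. Since $F_\theta(0)=\theta$ and $F_\theta(\theta)=-\eta$, the map $F_\theta$ sends each of the half-lines $(-\infty,0]$ and $[\theta,\infty)$ into the other. This proves the first claim, and for the second we may assume $x\le0$. By \eqref{eq:chord} and the concavity of the sine,
\[
d\sqrt{h'(0)h'(\theta)}=\frac{d\sin(h(\theta)/2)}{\sin(\theta/2)}\ge\frac{dh(\theta)}{\theta}>1 .
\]
If $F_\theta(x)\le\pi$, then $F_\theta$ maps $[x,0]$ into $[\theta,\pi]$, so $(F_\theta^2)'\ge d^2h'(0)h'(\theta)>1$ on $[x,0]$. Hence $F_\theta^2(x)\le x+F_\theta^2(0)=x-\eta$. An orbit that stayed in $[-\pi,\pi]$ would thus drop by at least $\eta$ every two steps, which is impossible.
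\end{proof}

\section{Density of zeros for Cayley trees}

The next proposition holds for all $b>1$.

\begin{proposition}\label{prop:dense}
Every open interval $J\subset P:=(\theta_1,2\pi-\theta_1)$ contains a $\theta$ with $e^{i\theta}\in\ZC$.
\end{proposition}

\begin{proof}
Suppose not. Then $x_{2n}$ avoids $\pi+2\pi\Z$ on $J$, so there are integers $m_n$ such that $u_n:=x_{2n}-2\pi m_n$ satisfies $|u_n|<\pi$ on $J$. With $j_n=m_{n+1}-d^2m_n$ we have
\[
F_\theta^2(u_n(\theta))=u_{n+1}(\theta)+2\pi j_n .
\]
Evaluating at one point of $J$ shows that the integers $j_n$ take finitely many values. By Lemma~\ref{lem:second} and the periodicity of $(F_\theta^2)'$, Lemma~\ref{lem:cont} applies on $P$ to the maps $\psi_n(\theta,u)=F_\theta^{-2}(u+2\pi j_n)$. Uniqueness gives $u_n=\xi_n$ on $J$, and hence on $P$ by the identity theorem. In particular the derivatives $x_{2n}'(\pi)=\xi_n'(\pi)$ are bounded.

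We now compute at $\theta=\pi$. Since $F_\pi^2(m\pi)=(1-d+d^2m)\pi$, every $x_{2n}$ is an odd multiple of $\pi$. Differentiating $x_{n+1}=\theta-dh(x_n)$ therefore gives
\[
x_{2n+2}'=1+dh'(x_{2n+1})\bigl(dh'(\pi)\,x_{2n}'-1\bigr).
\]
If $x_{2n}'\ge1$, the last bracket is at least $h'(\pi)x_{2n}'$. As $h'(x)h'(\pi)\ge1$ for all $x$, we then get $x_{2n+2}'\ge d\,x_{2n}'$. Since $x_0'=1$, it follows that $x_{2n}'(\pi)\ge d^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $b\ge\frac{d+1}{d-1}$, and of case (1)]
If $b\ge\frac{d+1}{d-1}$ then $P=(0,2\pi)$, and the claim follows from Proposition~\ref{prop:dense} and $\ZC\subset\ZG$.

If $b<\frac{d+1}{d-1}$, the proposition gives density in $\Arc[\lambda_1,\overline{\lambda_1}]$. Next let $\theta_0<\theta<\pi$. By Lemma~\ref{lem:escape} we have $|x_n(\theta)|>\pi$ for some $n$, whereas $x_n(\theta_0)\in\{0,\theta_0\}$ by Lemma~\ref{lem:theta0}. So $x_n$ takes the value $\pi$ or $-\pi$ between $\theta_0$ and $\theta$. Hence $\ZC\cap\Sone$ accumulates at $\lambda_0$, and by conjugation at $\overline{\lambda_0}$.
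\end{proof}

\section{A semigroup with a common fixed point}

From now on $1<b<\frac{d+1}{d-1}$ and $|\theta|<\theta_1$, so that $|p|<c$ and $dh'(p)<1$. For $1\le k\le d$ define
\[
G_{k,\theta}(x)=\theta-kh(x)-(d-k)h(p)=p-k\bigl(h(x)-h(p)\bigr).
\]
Thus $G_{d,\theta}=F_\theta$. Each $G_{k,\theta}$ fixes $p$, respects congruence modulo $2\pi$, and maps $(p,p+2\pi)$ diffeomorphically onto $(p-2\pi k,p)$. In the coordinate
\[
U_\theta(x)=\cot\frac{x-p}2
\]
its inverse branches are
\[
\psi_{k,j}(\theta,u)=U_\theta\circ G_{k,\theta}^{-1}\bigl(p-2\pi j+2\arccot u\bigr),\qquad 1\le j\le k,
\]
where $\arccot$ takes values in $(0,\pi)$. These maps are real-analytic on $(-\theta_1,\theta_1)\times\R$. The following estimate is an instance of Julia's lemma, which we verify directly.

\begin{lemma}\label{lem:branches}
We have $|\partial_u\psi_{k,j}(\theta,u)|\le dh'(p)<1$ for all $u\in\R$.
\end{lemma}

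\begin{proof}
Let $x=G_{k,\theta}^{-1}(p-2\pi j+2\arccot u)$ and $s=\frac12(h(x)-h(p))$. By the chain rule, \eqref{eq:chord}, and the inequality $|\sin ks|\le k|\sin s|$,
\[
|\partial_u\psi_{k,j}|=\left|\frac{U_\theta'(x)}{(U_\theta\circ G_{k,\theta})'(x)}\right|
=\frac{\sin^2ks}{k\,h'(x)\sin^2\frac{x-p}2}
=\frac{h'(p)\sin^2ks}{k\sin^2s}\le kh'(p).\qedhere
\]
\end{proof}

For $0<\theta<\theta_1$ put
\[
B_\theta=\{x\in\R:|x-p|<c-p\}\subset(-c,c).
\]
Since $|F_\theta'|<1$ on $(-c,c)$, the $F_\theta$-orbit of any point of $B_\theta$ stays in $B_\theta$ and converges to $p$.

\begin{proposition}\label{prop:capture}
Let $k_0,k_1,\ldots\in\{1,\dots,d\}$, and define $y_0(\theta)=\theta$ and $y_{n+1}(\theta)=G_{k_n,\theta}(y_n(\theta))$. Then every open interval $J\subset(0,\theta_1)$ contains a $\theta$ such that $y_n(\theta)\in B_\theta+2\pi\Z$ for some $n$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $\theta\in J$ the sequence $u_n(\theta)=U_\theta(y_n(\theta))$ is well defined and bounded. The continuous functions $y_n-p$ avoid $2\pi\Z$ on $J$, so there are integers $m_n$ with $y_n-2\pi m_n\in(p,p+2\pi)$ throughout $J$. The image of this point under $G_{k_n,\theta}$ is congruent to $y_{n+1}$. It therefore equals $p-2\pi j_n+2\arccot u_{n+1}$ for some $j_n\in\{1,\dots,k_n\}$, which by continuity does not depend on $\theta\in J$. In other words,
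\[
u_n(\theta)=\psi_{k_n,j_n}\bigl(\theta,u_{n+1}(\theta)\bigr)\qquad(\theta\in J).
\]
By Lemmas~\ref{lem:branches} and~\ref{lem:cont}, $u_0$ agrees on $J$ with a function $\xi_0$ that is analytic on all of $(-\theta_1,\theta_1)$. The identity theorem gives $\xi_0(\theta)=\cot\frac{\theta-p(\theta)}2$ on $(0,\theta_1)$. The right side is unbounded as $\theta\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of case (2) of Theorem~\ref{thm:main}]
Let $J\subset(\theta_0,\theta_1)$ be an open interval. Proposition~\ref{prop:capture}, with all $k_n=d$, gives $\theta\in J$ such that for $\mu=e^{i\theta}$ the orbit $f_\mu^n(\mu)$ converges to the attracting fixed point $e^{ip}\ne-1$. Choose a small open disk $\Delta$ centered at $e^{ip}$, and an integer $N$, such that
\[
-1\notin\Delta,\qquad f_\mu(\overline\Delta)\subset\Delta,\qquad f_\mu^N(\mu)\in\Delta .
\]
These conditions persist when $\mu$ is replaced by any $\lambda$ in a small open neighborhood $W\subset\mathbb C$ of $\mu$. So $Z_{T_n}$ has no zeros in $W$ for $n\ge N$. The remaining $N$ polynomials have finitely many zeros, and hence $\overline{\ZC}\cap W$ is finite. Thus the closed set $\overline{\ZC}$ does not contain $\{e^{i\theta}:\theta\in J\}$, as required.
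\end{proof}

\section{Zeros for arbitrary trees}

We first show that the degrees $k_n$ can be chosen to keep an orbit out of $\Arc(1,\lambda)$.

\begin{lemma}\label{lem:avoid}
Let $\theta_0<\theta<\theta_1$ and $x\notin(0,\theta)+2\pi\Z$. Then $G_{k,\theta}(x)\notin(0,\theta)+2\pi\Z$ for some $k\in\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
After adding a multiple of $2\pi$ to $x$ we may assume that $|h(x)-h(p)|\le\pi$. The arithmetic progression $p,G_{1,\theta}(x),\dots,G_{d,\theta}(x)$ then has steps of length at most $\pi$. It starts in $(0,\theta)$, and by Lemma~\ref{lem:escape} it ends outside $(0,\theta)$. Its first term outside $(0,\theta)$ lies in $(-\pi,0]\cup[\theta,\theta+\pi)$. Since $\theta<\pi$, this set is disjoint from $(0,\theta)+2\pi\Z$.
\end{proof}

\begin{proof}[Proof of case (3) of Theorem~\ref{thm:main}]
Let $J\subset(\theta_0,\theta_1)$ be an open interval. It suffices to find an angle function that takes the value $\pi$ or $-\pi$ in $J$. By Proposition~\ref{prop:capture} with all $k_n=d$, there are integers $N,M$ such that $x_N(\theta)-2\pi M\in B_\theta$ for some $\theta\in J$. This is an open condition, so after shrinking $J$ it holds for all $\theta\in J$.

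Let $\mathcal A$ be the set of pointwise limits of sequences of angle functions on $J$. It is preserved by the operations \eqref{eq:ops}. It contains $p$, because $F_\theta^l(x_N(\theta)-2\pi M)\to p(\theta)$ as $l\to\infty$. Applying \eqref{eq:ops} to $k$ copies of $y\in\mathcal A$ and $d-k$ copies of $p$, we see that $\theta\mapsto G_{k,\theta}(y(\theta))$ also belongs to $\mathcal A$.

Fix $\tau\in J$. By Lemma~\ref{lem:avoid} we can choose $k_0,k_1,\dots$ successively so that the functions $y_n\in\mathcal A$ of Proposition~\ref{prop:capture} satisfy
\[
y_n(\tau)\notin(0,\tau)+2\pi\Z\qquad\text{for all }n.
\]
That proposition provides $\tau'\in J$ and integers $n,m$ such that $y:=y_n-2\pi m$ satisfies $y(\tau')\in B_{\tau'}$. As $y(\tau)\notin(0,\tau)$, Lemma~\ref{lem:escape} gives $l\ge0$ with
\[
\bigl|F_{\tau'}^l(y(\tau'))\bigr|<c<\pi<\bigl|F_\tau^l(y(\tau))\bigr| .
\]
The function $\theta\mapsto F_\theta^l(y(\theta))$ belongs to $\mathcal A$. Hence some angle function has absolute value less than $\pi$ at $\tau'$ and greater than $\pi$ at $\tau$. By the intermediate value theorem it takes the value $\pi$ or $-\pi$ in between.
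\end{proof}

\end{document}
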